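\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Tate}{Tate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational curves over $p$-adic fields]{Undecidability of the
existence of rational curves over $p$-adic fields}
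\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{S:introduction}

\begin{definition}
Let $X$ be a variety over a field $K$.
A \defi{rational curve on $X$ over $K$} is a point of $X(K(t))-X(K)$.
If $X$ is projective, this is the same as a nonconstant $K$-morphism
$\PP^1 \to X$.
\end{definition}

\begin{definition}
The \defi{geometric language} is the language of rings together with a
unary predicate $T$. In $K(t)$, the formula $T(f)$ means $f \notin K$.
There is no symbol for $t$.
\end{definition}

Pheidas and Zahidi \cite{PZ1999} proved that Hilbert's tenth problem in
this language is undecidable for polynomial rings.
The corresponding problem for $K(t)$, the \emph{geometric} Hilbert's
tenth problem, includes the problem of deciding whether a variety
contains a rational curve: see \cite{PZ2000}, and see \cite{Tyrrell}
for results on $\forall\exists$ sentences over $\F_p(t)$.
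If the existence of $K$-points is undecidable, as it is for $K=\Q$
\cite{OpenAI}, then so is the existence of rational curves, since one
can multiply by $\Aff^1$.
We know of no earlier undecidability result for a field $K$ of
characteristic~$0$ whose own theory is decidable.
The following theorem applies to $\Q_p$, $\C((\pi))$ and $\R((\pi))$.

\begin{theorem}
\label{T:main}
Let $K$ be a complete discretely valued field of characteristic~$0$,
with uniformizer $\pi$.
Let $c_1,c_2 \in K$ be algebraically independent over $\Q(\pi)$.
Then no algorithm decides, given a smooth projective hypersurface
defined by a form with coefficients in $\Z[\pi,c_1,c_2]$, whether it
contains a rational curve over $K$.
This remains true for hypersurfaces of a suitable fixed dimension and
degree.
\end{theorem}

Such $c_1,c_2$ always exist, because $K$ is uncountable.

\begin{corollary}
\label{C:language}
For $K$ as in Theorem~\ref{T:main}, the positive existential theory of
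$K(t)$ in the geometric language, with constant symbols for
$\pi,c_1,c_2 \in K$, is undecidable.
\end{corollary}

\begin{proof}
The hypersurface $G=0$ contains a rational curve over $K$ if and only
if, for some $i$ and $j$, the conditions $G(x)=0$, $x_i=1$, $T(x_j)$
have a solution in $K(t)$.
\end{proof}

The undecidability does not come from information stored in the digits
of $c_1$ and $c_2$. In $\Q_p$ a diagonal construction yields
algebraically independent elements with computable expansions, and for
these we have:

\begin{corollary}
\label{C:degree}
Let $K=\Q_p$ and $\pi=p$, and suppose that $c_1,c_2$ are computable.
For the hypersurfaces of Theorem~\ref{T:main}, the existence of a
$K$-point, or of a rational curve over $K$ of given degree, is decidable.
But among those containing a rational curve over $K$, the least degree
of such a curve is not bounded by any computable function of the equation.
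\end{corollary}

\begin{proof}
By \cite{AxKochen} and \cite{Macintyre}, each formula is effectively
equivalent over $\Q_p$ to a Boolean combination of conditions ``$f=0$''
and ``$f$ is an $n$-th power'', with $f$ an integer polynomial.
If $f \ne 0$, then $f(c_1,c_2) \ne 0$, so finitely many digits determine
whether $f(c_1,c_2)$ is an $n$-th power.
Hence the theory of $(\Q_p,c_1,c_2)$ is decidable.
This gives the first claim, and the second then follows from
Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
\label{R:with t}
When $t$ is allowed as a coefficient, Hilbert's tenth problem for $K(t)$
is known to be undecidable for formally real $K$ \cite{Denef}, for
$p$-adic $K$ \cite{KimRoush,MoretBailly,Eisentraeger,BDD}, and for large
$K$ with $K(\sqrt{-1})$ not algebraically closed \cite{Daans}.
Those proofs use an existential formula to test integrality at a place
of $K(t)|K$. No such test is available to us, since an existential
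formula in the geometric language with parameters in $K$ is preserved by
every substitution $t \mapsto f(t)$ with $f \notin K$.
We use rational curves only to detect isogenies between constant
elliptic curves, and obtain the integers from the valuation of $K$.
\end{remark}

\begin{remark}
\label{R:limits}
As is usual for uncountable fields, the coefficients in
Theorem~\ref{T:main} come from a fixed finitely generated subring.
We have not been able to remove $c_1$ and $c_2$, which are needed in
Lemma~\ref{L:rigidity}. So the question for varieties over $\Q_p$ with
\emph{integer} coefficients is left open.
Our method says nothing about $K=\R$ or $K=\C$.
\end{remark}

\section{Some facts about Tate curves}\label{S:Tate}

From now on, $K,\pi,c_1,c_2$ are as in Theorem~\ref{T:main}.
Let $v$ be the valuation, with $v(\pi)=1$, let $\OO$ be its valuation
ring, and let $\mm=\pi\OO$.
``Isogenous'' means isogenous over an algebraic closure $\Kbar$.
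Put $\N:=\{0,1,2,\ldots\}$.

\begin{lemma}
\label{L:series}
Let $f \in z+z^2\Z[[z]]$, let $a \in \mm-\{0\}$, and let $y \in \OO$.
Then $v(f(a))=v(a)$, and
\[
   f(a(1+y)) = f(a)\,(1+y\theta)
   \qquad\text{for some $\theta \in 1+a\OO$.}
\]
\end{lemma}

\begin{proof}
Term by term, we find $f(a) \in a(1+a\OO)$ and
$f(a(1+y))-f(a) \in ay(1+a\OO)$.
\end{proof}

For $q \in \mm-\{0\}$, let
$\Tate(q)\colon y^2+xy=x^3+a_4(q)x+a_6(q)$ be the Tate curve.
Its group of $\Kbar$-points is $\Kbar^\times/q^\Z$.

\begin{proposition}
\label{P:Tate}
Let $q,q' \in \mm-\{0\}$.
\begin{enumerate}
\item If $\Tate(q)$ and $\Tate(q')$ are isogenous, then $q^m=(q')^n$ for
some $m,n \ge 1$.
\item For $n \ge 1$, the $n$-th power map on $\Kbar^\times$ induces an
isogeny $\Tate(q) \to \Tate(q^n)$ of degree $n$, defined over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are contained in the isogeny theorem of \cite{Tate}.
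\end{proof}

Define power series
\[
  \vartheta:=\sum_{n \in \Z} z^{2n^2}, \qquad
  \psi:=\sum_{n \ge 0} z^{2n(n+1)}, \qquad
  \sigma:=z\,\psi^2/\vartheta^2 .
\]
Both $\sigma$ and its compositional inverse $\tau$ lie in
$z+z^2\Z[[z]]$, so they define mutually inverse bijections of $\mm$.
For $a \in \mm-\{0\}$, let $E_a$ be the elliptic curve
\[
   E_a \colon\ y^2=-x(x-1)(x-16a^2).
\]

\begin{lemma}
\label{L:uniformization}
Let $a \in \mm-\{0\}$ and $z=\tau(a)$.
There is a $K$-isomorphism $\Tate(z^4) \to E_a$ sending the classes of
$z^2$, $-1$, $-z^2$ to $(0,0)$, $(1,0)$, $(16a^2,0)$, respectively.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the $x$-coordinates of these three points of
order~$2$ on $\Tate(z^4)$.
After completing the square, the curve is $y^2=(x-e_1)(x-e_2)(x-e_3)$.
The classical formulas for the differences of the half-period values of
$\wp$ in terms of theta constants \cite[Chapter~XXI]{WW} read
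\[
   4(e_1-e_2)=\vartheta^4, \qquad 4(e_1-e_3)=16z^2\psi^4 .
\]
These are identities in $\Z[[z]]$, so they hold in $K$.
Now replace $x$ by $e_1-\vartheta^4x/4$ and $y$ by $(\vartheta^2/2)^3y$,
and use $a=\sigma(z)$.
\end{proof}

\begin{corollary}
\label{C:powers}
Let $a,b \in \mm-\{0\}$, with $v(a)=1$.
If $E_a$ and $E_b$ are isogenous, then $\tau(b)=\zeta\,\tau(a)^{v(b)}$
for some root of unity $\zeta \in K$.
\end{corollary}

\begin{proof}
Proposition~\ref{P:Tate}(1) gives $\tau(a)^{4m}=\tau(b)^{4n}$.
Taking valuations shows that $m=n\,v(b)$.
\end{proof}

\begin{lemma}
\label{L:odd isogeny}
Let $a,b \in \mm-\{0\}$, and suppose that $\tau(b)=\tau(a)^n$ with $n$
odd. Then there exist $f,r_1,r_2,r_3 \in K(x)$ such that
\[
  f=x\,r_1^2, \qquad f-1=(x-1)\,r_2^2, \qquad f-16b^2=(x-16a^2)\,r_3^2 .
\]
\end{lemma}

\begin{proof}
Proposition~\ref{P:Tate}(2) and Lemma~\ref{L:uniformization} give a
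$K$-isogeny $\phi\colon E_a \to E_b$ of degree $n$.
Because $n$ is odd, $\phi$ sends $(0,0)$, $(1,0)$, $(16a^2,0)$ to
$(0,0)$, $(1,0)$, $(16b^2,0)$.
Write $x \circ \phi=f(x)$.

Let $Q=(e,0)$ be a point of order~$2$ on $E_a$, and let
$\phi(Q)=(e',0)$. The function $g:=(f-e')/(x-e)$ has divisor
\[
   2\sum_{P \in \ker\phi-\{O\}} \bigl( (Q+P)-(P) \bigr)
\]
on $E_a$. No point in this sum is $2$-torsion, so $x$ is unramified at
all of them. Hence the zeros and poles of $g$ on the $x$-line have even
order. On both curves, $x/y$ is a local parameter at $O$, and the
leading term of $x$ is $-(x/y)^{-2}$.
To first order, $\phi$ multiplies this parameter by some
$\kappa \in K^\times$, so $g(\infty)=\kappa^{-2}$.
Therefore $g$ is a square in $K(x)$.
\end{proof}

\section{Detecting isogenies}\label{S:isogenies}

Put $F:=K(t)$. Note that $\pi$ is not a square in $F$.

Maps between constant elliptic curves give points on quadratic twists
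over $F$. This goes back to \cite{Denef}, and it underlies the
definition of the isogeny relation in $\C(t)$ given in \cite{Scanlon}.
Moret-Bailly \cite{MoretBailly} controls the points of such a twist over
a given function field by choosing the twisting function suitably.
We need a twist that acquires no unexpected points under \emph{any}
substitution $t \mapsto s$ with $s \in F-K$.
We also need a projective model without trivial points, so we work with
$2$-coverings.

For $b \in \mm$ and $\delta \in F^\times$, define
$C_{b,\delta} \subset \PP^3$ by
\begin{equation}
\label{E:quadrics}
   \pi X_1^2-X_2^2=\delta X_0^2, \qquad
   \pi X_1^2-X_3^2=16b^2\delta X_0^2 .
\end{equation}
Up to isomorphism over $F$, it depends on $\delta$ only modulo squares.

\begin{lemma}
\label{L:quadrics}\hfill
\begin{enumerate}
\item Every $F$-point of $C_{b,\delta}$ has $X_0 \ne 0$.
\item If $b \ne 0$, then $C_{b,\delta}$ is a smooth curve of genus~$1$,
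and $C_{b,1}$ has a nonconstant map to $E_b$ over $\Kbar$.
\item The $F$-points of $C_{0,\delta}$ are the points $(1:0:y:0)$ with
$y^2=-\delta$.
\item If $\delta \in K^\times$, then $C_{b,\delta}(F)=C_{b,\delta}(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) hold because $\pi$ is not a square in $F$.
In (2), we have $16b^2 \ne 0,1$, so the four columns of the coefficient
matrix of the two diagonal quadrics are pairwise independent; thus the
intersection is smooth. The map to $E_b$ is given by
$x=\pi X_1^2/X_0^2$ and $y=\sqrt{-\pi}\,X_1X_2X_3/X_0^3$.
Part (4) follows from (2) and~(3).
\end{proof}

For $a \in \mm-\{0\}$, put $\alpha:=\pi(1-16a^2)$, and define
polynomials in $u$ by
\[
  p_1:=8au, \qquad p_2:=u^2-\alpha, \qquad p_3:=4a(u^2+\alpha), \qquad
  h_a:=\pi p_1^2-p_2^2 .
\]
From $p_3^2-16a^2p_2^2=\alpha p_1^2$ we get
\begin{equation}
\label{E:identity}
   \pi p_1^2-p_3^2=16a^2h_a .
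\end{equation}
The polynomial $h_a$ has degree $4$. It has no root in $K$, since $p_1$
and $p_2$ have no common root.
Let $H_a$ be the curve $w^2=h_a(u)$.
By \eqref{E:identity}, $(u,w) \mapsto (w:p_1:p_2:p_3)$ maps $H_a$ to
$C_{a,1}$, and this map is nonconstant on each geometric component.
So $h_a$ is separable, and the smooth projective model of $H_a$, which
we also call $H_a$, is a curve of genus~$1$ isogenous to $E_a$.

\begin{lemma}
\label{L:existence}
Let $a,b \in \mm-\{0\}$, and suppose that $\tau(b)=\tau(a)^n$ with $n$
odd. Then $C_{b,h_a(u)}$ has an $F$-point for every $u \in F-K$.
\end{lemma}

\begin{proof}
Evaluate $p_1,p_2,p_3,h_a$ at $u$, and put $x:=\pi p_1^2/h_a \in F-K$.
Then $x-1=p_2^2/h_a$ and $x-16a^2=p_3^2/h_a$.
With the notation of Lemma~\ref{L:odd isogeny}, put $X_i:=p_i\,r_i(x)$
for $i=1,2,3$. Then
\[
   \pi X_1^2=h_a f(x), \qquad X_2^2=h_a\,(f(x)-1), \qquad
   X_3^2=h_a\,(f(x)-16b^2),
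\]
so $(1:X_1:X_2:X_3)$ satisfies \eqref{E:quadrics} with $\delta=h_a$.
\end{proof}

The converse holds when $u$ factors through a map whose branch points
are transcendental.

\begin{lemma}
\label{L:rigidity}
Let $a,b \in \mm-\{0\}$, and let $c \in K$ be transcendental over
$\Q(\pi,a,b)$. Let $s \in F-K$ and $u=c(s+s^{-1})$.
If $C_{b,h_a(u)}$ has an $F$-point, then $E_a$ and $E_b$ are isogenous.
\end{lemma}

\begin{proof}
Let $k$ be the algebraic closure of $\Q(\pi,a,b)$ in $\Kbar$.
Let $S \subset \Aff^4_k$ be the surface
\[
   \pi Y_1^2-Y_2^2=h_a(U), \qquad \pi Y_1^2-Y_3^2=16b^2h_a(U), \qquad
   h_a(U) \ne 0 .
\]
The functions $Y_i=wX_i/X_0$ identify $S$ with the quotient of a dense
open subset of $H_a \times C_{b,1}$ by the involution changing the signs
of $w$ and $X_0$.
On each factor this involution has fixed points, so it is multiplication
by $-1$ for a suitable origin.
Thus $S$ is birational to a Kummer surface.
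Its smooth projective models have a nonzero regular $2$-form, so $S$ is
not uniruled \cite[IV.1.11]{Kollar}.

By Lemma~\ref{L:quadrics}(1), the given point can be written
$(1:y_1:y_2:y_3)$. Then $(u,y_1,y_2,y_3)$ is a nonconstant
$\Kbar(t)$-point of $S$. Let
\[
   L:=k(u,y_1,y_2,y_3) \subseteq \Kbar(t).
\]
Suppose that $L$ has transcendence degree $2$ over $k$.
The coefficients of $u,y_1,y_2,y_3$ generate the function field of a
$k$-variety $B$, and we obtain a dominant rational map
$B \times \PP^1 \dashrightarrow S$ that is nonconstant on a general
$\PP^1$. Then $S$ is uniruled, a contradiction.
So $L$ is the function field of a smooth projective curve $R$ over $k$.
Since $u \notin \Kbar$, the inclusion of $L$ extends to an inclusion
$\Kbar(R) \subseteq \Kbar(t)$.

Let $n$ be the degree of $u\colon R \to \PP^1$.
The branch points of this map lie in $\PP^1(k)$, and $\pm 2c \notin k$.
Hence $u^2-4c^2$ has $2n$ simple zeros on $R_{\Kbar}$.
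By the Hurwitz formula, the field $\Kbar(R)(\sqrt{u^2-4c^2})$ has genus
at least $n-1$. But
\[
   u^2-4c^2=c^2(s-s^{-1})^2,
\]
so this field lies in $\Kbar(t)$. By L\"uroth's theorem, $n=1$.

It follows that $y_i=Y_i(u)$ for some rational functions $Y_i$ over $k$.
So $(U,w) \mapsto (w:Y_1(U):Y_2(U):Y_3(U))$ defines a morphism
$H_a \to C_{b,1}$ over $k$.
Some $Y_i$ is nonzero, and then $Y_i/w$ changes sign with $w$, so this
morphism is nonconstant.
Now Lemma~\ref{L:quadrics}(2) shows that $E_b$ is isogenous to $H_a$,
and hence to $E_a$.
\end{proof}

\begin{proposition}
\label{P:test}
Let $a \in \mm-\{0\}$ be algebraic over $\Q(\pi)$.
Let $b \in \mm$ and $s \in F-K$, and put $u_i:=c_i(s+s^{-1})$.
Suppose that $C_{b,h_a(u_i)}$ has an $F$-point for both $i=1$ and $i=2$.
Then $b \ne 0$, the curves $E_a$ and $E_b$ are isogenous, and $b$ is
algebraic over $\Q(\pi)$.
\end{proposition}

\begin{proof}
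If $b=0$, then $-h_a(u_1)$ is a square in $F$ by
Lemma~\ref{L:quadrics}(3). This is impossible, because $H_a$ has
genus~$1$. The field $\Q(\pi,a,b)$ has transcendence degree at most $1$
over $\Q(\pi)$, so one of $c_1,c_2$ is transcendental over it, and
Lemma~\ref{L:rigidity} gives the isogeny.
Then $j(E_b)$ is algebraic over $\Q(a)$. So is $b$, since $j(E_b)$ is a
nonconstant rational function of $b$.
\end{proof}

\section{Recovering the integers}\label{S:integers}

By Corollary~\ref{C:powers}, an isogeny raises a Tate parameter to a
power that the valuation can read off. Raising two nearby parameters to
the same power $n$ and dividing will produce $n$ as an element of $\OO$,
up to a unit factor and a small error. (The underlying congruence
$(y^n-1)/(y-1) \equiv n \pmod{y-1}$ is a standard tool in work on
Hilbert's tenth problem.)

Put $\nu:=v(p)$ if the residue field has characteristic $p>0$, and
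$\nu:=0$ otherwise. Then $v(M) \le \nu\log_2|M|$ for each nonzero
integer $M$. Also $v(\zeta-1) \le \nu$ for each root of unity
$\zeta \ne 1$, since $\zeta-1$ divides a prime number in $\Z[\zeta]$.

Let $P \in \Z[Y_1,\ldots,Y_r]$ have degree at most $D$, and let
$P^*(Y_1,\ldots,Y_r,Z):=Z^DP(Y_1/Z,\ldots,Y_r/Z)$.
From $P$ and $D$ we can compute an integer $N_P>\nu$ such that
\begin{equation}
\label{E:size}
   v\bigl(2^DP(n_1,\ldots,n_r)\bigr)<N
\end{equation}
whenever $N \ge N_P$ and $n_1,\ldots,n_r \in \{0,\ldots,N\}$ satisfy
$P(n_1,\ldots,n_r) \ne 0$.

Consider unknowns $b_j,w_j,x_j \in \OO$ for $0 \le j \le r+1$, and use
the abbreviations
\[
   e:=b_0, \qquad \pi':=\pi(1+e), \qquad b_j':=b_j(1+ex_j).
\]
Let $\Sigma_P$ be the following list of conditions:
\begin{enumerate}
\item\label{I:large} $\pi^{N_P}$ divides $e$.
\item\label{I:range} $w_0=1$, $w_{r+1}=\pi$, and each $w_j$ divides $e$.
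\item\label{I:valuation} For each $j$, the elements $b_j$ and $ew_j^2$
divide each other.
\item\label{I:equation} $e$ divides
$P^*(x_1-x_0,\ldots,x_r-x_0,\,x_{r+1}-x_0)$.
\end{enumerate}
With one extra unknown for each divisibility, $\Sigma_P$ becomes a system
of polynomial equations over $\Z[\pi]$, to be solved in $\OO$.
In any solution, $v(\pi')=1$ and all $b_j$ and $b_j'$ lie in $\mm$.

\begin{proposition}
\label{P:integers}\hfill
\begin{enumerate}
\item[(a)] Suppose that $\Sigma_P$ has a solution with $e \ne 0$ in which,
for every $j$, the curve $E_{b_j}$ is isogenous to $E_\pi$ and the curve
$E_{b_j'}$ is isogenous to $E_{\pi'}$. Then $P$ has a zero in $\N^r$.
\item[(b)] If $P$ has a zero in $\N^r$, then $\Sigma_P$ has a solution in
which $\tau(b_j)=\tau(\pi)^{N_j}$ and $\tau(b_j')=\tau(\pi')^{N_j}$ for
some odd positive integers $N_j$.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill

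(a) Put $N:=v(e)$ and $n_j:=v(w_j)$.
By \eqref{I:large} and \eqref{I:range}, we have $N \ge N_P$ and
$0 \le n_j \le N$, with $n_0=0$ and $n_{r+1}=1$.
By \eqref{I:valuation}, both $b_j$ and $b_j'$ have valuation
$N_j:=N+2n_j$. Lemma~\ref{L:series} gives
\[
   \frac{\tau(\pi')}{\tau(\pi)}=1+e\gamma, \qquad
   \frac{\tau(b_j')}{\tau(b_j)}=1+ex_j\theta_j,
\]
where $\gamma \in \OO^\times$ and
$\theta_j \in 1+b_j\OO \subseteq 1+e\OO$.
Applying Corollary~\ref{C:powers} twice and dividing, we get
\[
   1+ex_j\theta_j=\zeta_j\,(1+e\gamma)^{N_j}
\]
for some root of unity $\zeta_j$.
Then $v(\zeta_j-1) \ge N>\nu$, so $\zeta_j=1$.
Expanding modulo $e^2$ yields $x_j \equiv \gamma N_j \pmod{e}$.
Thus $x_j-x_0 \equiv 2\gamma n_j \pmod{e}$, and
\begin{equation}
\label{E:congruence}
  P^*(x_1-x_0,\ldots,x_{r+1}-x_0) \equiv (2\gamma)^DP(n_1,\ldots,n_r)
  \pmod{e}.
\end{equation}
By \eqref{I:equation}, $v(2^DP(n_1,\ldots,n_r)) \ge N$.
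Comparing with \eqref{E:size}, we find $P(n_1,\ldots,n_r)=0$.

(b) Let $(n_1,\ldots,n_r)$ be the zero, and put $n_0:=0$ and
$n_{r+1}:=1$. Choose an odd $N \ge N_P$ exceeding all the $n_j$. Put
\[
   N_j:=N+2n_j, \qquad w_j:=\pi^{n_j}, \qquad
   b_j:=\sigma\bigl(\tau(\pi)^{N_j}\bigr).
\]
Then $v(b_j)=N_j$, so \eqref{I:large}--\eqref{I:valuation} hold.
By Lemma~\ref{L:series} for $\tau$, we have
$\tau(\pi')^{N_j} \in \tau(\pi)^{N_j}(1+e\OO)$.
By the same lemma for $\sigma$, there is an $x_j \in \OO$ with
$\sigma(\tau(\pi')^{N_j})=b_j(1+ex_j)$.
With this choice, $\tau(b_j')=\tau(\pi')^{N_j}$.
The calculation in (a) now applies with $\zeta_j=1$ and gives
\eqref{E:congruence}, which implies \eqref{I:equation}.
\end{proof}

\section{Constructing the hypersurface}\label{S:hypersurface}

The unknowns of $\Sigma_P$ must range over $\OO$ without contributing
rational curves of their own. We therefore take them to be coordinates
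on a curve all of whose $F$-points are constant.
(Such curves are used to define constant fields in \cite{Koenigsmann}
and \cite{PoonenPop}. The equation below is the one in J.~Robinson's
definition of $\Z_p$ in $\Q_p$.)
Fix $\ell \in \{3,5\}$ invertible in $\OO$, and let
$\Gamma \subset \PP^2$ be the curve $y^\ell=z^\ell+\pi x^\ell$.

\begin{lemma}
\label{L:constants}
We have $\Gamma(F)=\Gamma(K)$. Every point of this set has $z \ne 0$,
and $x/z$ maps it onto $\OO$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is smooth of positive genus, so
$\Gamma(F)=\Gamma(K)$. If $v(x)<v(z)$, then
$v(z^\ell+\pi x^\ell) \equiv 1 \pmod{\ell}$; so every $K$-point has
$z \ne 0$ and $x/z \in \OO$.
Conversely, for $x \in \OO$, Hensel's lemma shows that $1+\pi x^\ell$ is
an $\ell$-th power.
\end{proof}

\begin{proposition}
\label{P:projective}
Given $P \in \Z[Y_1,\ldots,Y_r]$ of degree at most $D$, one can compute
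forms of a common degree $d_0$ over $\Z[\pi,c_1,c_2]$, defining a closed
subscheme $Y \subseteq \PP^n$, such that $Y(F) \ne Y(K)$ if and only if
$P$ has a zero in $\N^r$.
The numbers $n$ and $d_0$ depend only on $r$, $D$ and $\ell$.
\end{proposition}

\begin{proof}
Form the product of one copy of $\Gamma$ for each unknown of $\Sigma_P$,
one line $\PP^1$ with coordinates $(s_0:s_1)$, and one copy of $\PP^3$
for each triple $(a,b,i)$, where $i \in \{1,2\}$ and $(a,b)$ is one of
the pairs
\[
   (\pi,b_j), \quad (\pi',b_j') \qquad (0 \le j \le r+1).
\]
Identify each unknown with the function $x/z$ on its copy of $\Gamma$.
Impose the equations $\Sigma_P$.
On the copy of $\PP^3$ indexed by $(a,b,i)$, impose \eqref{E:quadrics}
with
\[
  \delta=\delta_{a,i}:=
  \frac{h_a^*\bigl(c_i(s_0^2+s_1^2),\,s_0s_1\bigr)}{(s_0^2-\pi s_1^2)^4},
\]
where $h_a^*(U,V):=V^4h_a(U/V)$.
Clear denominators, and let $Y$ be the resulting closed subscheme.
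The Segre embedding presents $Y$ in the required form.

None of the denominators vanishes at an $F$-point of the product.
Neither does the numerator of $\delta_{a,i}$ when $\Sigma_P$ holds,
because $h_a$ is then a quartic without roots in $K$.
So by Lemma~\ref{L:constants}, an $F$-point of $Y$ consists of
$K$-points of $\Gamma$ giving a solution of $\Sigma_P$ in $\OO$, a point
$(s_0:s_1) \in \PP^1(F)$, and an $F$-point on each $C_{b,\delta_{a,i}}$.
If $(s_0:s_1) \in \PP^1(K)$, then each $\delta_{a,i}$ is in $K^\times$,
and Lemma~\ref{L:quadrics}(4) shows that the point lies in $Y(K)$.
Otherwise $s:=s_0/s_1 \in F-K$, and $\delta_{a,i}$ equals
$h_a(c_i(s+s^{-1}))$ times a nonzero square.

Suppose that $Y(F) \ne Y(K)$, so that the second case occurs.
Proposition~\ref{P:test}, applied to the pairs $(\pi,b_j)$, shows that
each $b_j$ is nonzero and algebraic over $\Q(\pi)$, and that $E_{b_j}$
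is isogenous to $E_\pi$.
In particular, $\pi'=\pi(1+b_0)$ is algebraic over $\Q(\pi)$.
So Proposition~\ref{P:test} applies also to the pairs $(\pi',b_j')$.
By Proposition~\ref{P:integers}(a), $P$ has a zero in $\N^r$.

Conversely, suppose that $P$ has a zero in $\N^r$.
Lift the solution given by Proposition~\ref{P:integers}(b) to the copies
of $\Gamma$, and take $s=t$.
Lemma~\ref{L:existence} provides the remaining coordinates of a point of
$Y(F)-Y(K)$.
\end{proof}

It remains to enlarge $Y$ to a smooth hypersurface without adding
rational curves. We adapt the Fermat--Waring hypersurfaces of
Shiffman and Zaidenberg \cite{SZ}; smoothness along $Y$ is arranged as
in \cite{KA}.

\begin{lemma}
\label{L:BM}
Let $\Omega$ be an algebraically closed field of characteristic~$0$.
Let $T_1,\ldots,T_m \in \Omega(t)^\times$ have all their zeros and poles
in a finite set $Z \subset \PP^1(\Omega)$.
If $T_1+\cdots+T_m=0$ and no nonempty proper subsum is $0$, then
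$\deg(T_i/T_j) \le m^2\,\#Z$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
A sharper bound is proved in \cite{BM} and in \cite{Voloch}.
\end{proof}

\begin{proposition}
\label{P:hypersurface}
Let $k$ be a finitely generated field of characteristic~$0$.
Let $Y \subseteq \PP^n_k$ be defined by given forms of degree $d_0$,
where $n,d_0 \ge 1$.
Put $N:=2n+1$, and view $\PP^n$ as the subspace $x_{n+1}=\cdots=x_N=0$
of $\PP^N$.
One can compute a smooth hypersurface $X \subset \PP^N_k$ containing
$Y$, of degree depending only on $n$ and $d_0$, such that every rational
curve on $X$, over any extension of $k$, lies in $Y$.
\end{proposition}

\begin{proof}
Let $V$ be the $k$-vector space spanned by the given forms and by the
monomials of degree $d_0$ divisible by one of $x_{n+1},\ldots,x_N$.
Its common zero locus is $Y$.
Put $m:=8N$ and $d:=4Nm^3(1+d_0)$.
We take $X$ to be defined by
\[
   G:=\sum_{i=1}^m L_i^d\,g_i,
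\]
where the $L_i$ are linear forms, the $g_i$ lie in $V$, and the
following hold over an algebraic closure of $k$, and hence over every
extension of $k$:
\begin{enumerate}
\item\label{I:linear} No $N+1$ of the $L_i$ have a common zero.
\item\label{I:lines} There is no line on which $L_i$ and $L_j$ are
linearly dependent for each of $2N-1$ disjoint pairs $\{i,j\}$.
\item\label{I:forms} No $N+1$ of the $g_i$ have a common zero outside $Y$.
\item\label{I:smooth} The form $G$ is nonsingular.
\end{enumerate}

These conditions hold for a general choice.
For \eqref{I:linear} and \eqref{I:forms}, a given point imposes $N+1$
independent conditions, and the point varies in dimension $N$.
For \eqref{I:lines}, a given line imposes $2N-1$ independent conditions,
and the line varies in dimension $2N-2$.
For \eqref{I:smooth}, fix the $L_i$ satisfying \eqref{I:linear}, and let
the $g_i$ vary. The resulting linear system has no base points outside
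$Y$, so its general member is smooth there by Bertini's theorem.
At a point $y \in Y$, the differential of $G$ is
$\sum_i L_i(y)^d\,\mathrm{d}g_i(y)$.
Some $L_i(y)$ is nonzero, and the differentials at $y$ of the elements
of $V$ include the $n+1$ independent vectors
$\mathrm{d}x_{n+1},\ldots,\mathrm{d}x_N$.
So being singular at $y$ is a condition of codimension greater than
$\dim Y$, and a general $G$ is nonsingular along $Y$ too.

Each of the four conditions can be tested by elimination theory.
So we find a suitable choice by searching through linear forms with
integer coefficients and integer combinations of the generators of $V$.

Now let $\Omega \supseteq k$ be algebraically closed, and suppose that
$x \in X(\Omega(t))$ is nonconstant and not in $Y$.
Represent $x$ by polynomials without a common factor, and let $h \ge 1$
be their largest degree.
Put $T_i:=L_i(x)^dg_i(x)$.
By \eqref{I:linear} and \eqref{I:forms}, at least $m-2N=6N$ of the $T_i$
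are nonzero. Partition these into minimal vanishing subsums.
Each subsum has at least two terms, so we can choose $2N$ disjoint pairs
$\{i,j\}$, each contained in one subsum.

The nonzero $T_i$ have at most $m(1+d_0)h+1$ zeros and poles in all,
counted without multiplicity.
For a chosen pair, put $u_{ij}:=L_i(x)/L_j(x)$.
By Lemma~\ref{L:BM},
\[
   d\deg u_{ij} \le \deg(T_i/T_j)+d_0h \le 3m^3(1+d_0)h,
\]
so $\deg u_{ij}<h/N$.
The point $x$ satisfies the linear equations $L_i=u_{ij}L_j$ over
$\Omega(t)$, one for each chosen pair.
By \eqref{I:lines}, their solution set in $\PP^N$ contains no line, so
the system has rank $N$.
Choose $N$ independent equations and clear their denominators.
Cramer's rule then represents $x$ by polynomials of degree less than
$h$, which contradicts the definition of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich
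\cite{Matiyasevich}, there exist $r$ and $D$ such that no algorithm
decides whether a polynomial $P \in \Z[Y_1,\ldots,Y_r]$ of degree at
most $D$ has a zero in $\N^r$.
Given such a $P$, compute $Y$ by Proposition~\ref{P:projective}.
Then compute $X$ by Proposition~\ref{P:hypersurface} with
$k=\Q(\pi,c_1,c_2)$.
The equation of $X$ has coefficients in $\Z[\pi,c_1,c_2]$, and the
dimension and degree of $X$ do not depend on $P$.
We have
\[
   X(F)-X(K)=Y(F)-Y(K),
\]
so $X$ contains a rational curve over $K$ if and only if $P$ has a zero
in $\N^r$.
\end{proof}

\end{document}
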